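\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Cen}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Bass}[3]{u_{#1,#2}(#3)}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A closed formula and an index formula for Bass units]{A closed formula and an index formula for Bass units of integral group rings}
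\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an exact form of the Bass-Milnor Theorem. For a finite abelian group $G$ we give a closed formula that writes a power of a cyclotomic unit of $\Q G$ as a product of Bass units, and an explicit exponent that works for all cyclotomic units. For $p$-groups this exponent is $\varphi(|G|)$, and it is the least possible if $p\ge 5$. We then express the index in $\U(\Z G)$ of the Bass units, and that of Hoechsmann's constructible units, in terms of the class number of the ring of symmetric elements of $\Z G$. For every cyclic group the second index is equal to this class number. After taking reduced norms, the closed formula and the index formula hold for all finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of exponent $N$. To an element $g$ of order $n$ and positive integers $k,m$ with $k^m\equiv 1 \bmod n$, Bass \cite{Bass} attached the unit
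$$\Bass{k}{m}{g}=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{n}(1+g+\dots+g^{n-1})$$
of $\Z G$. We write $B(G)$ for the subgroup of $\U(\Z G)$ generated by these Bass units. The Bass-Milnor Theorem says that $B(G)$ has finite index when $G$ is abelian.

For a root of unity $\xi$ of order coprime to $k$, put $\eta_k(\xi)=\frac{1-\xi^k}{1-\xi}$ if $\xi\ne1$, and $\eta_k(1)=1$. Suppose that $G$ is abelian. A primitive idempotent $e$ of $\Q G$, an element $a\in G$ and a positive integer $k$ coprime to $N$ determine a \emph{cyclotomic unit} $\eta=\eta(e,a,k)$ of $\Q G$: for every linear character $\chi$ of $G$,
$$\chi(\eta)=\begin{cases}\eta_k(\chi(a)),&\text{if }\chi(e)=1;\\ 1,&\text{if }\chi(e)=0.\end{cases}$$
Jespers, del R\'{\i}o and Van Gelder \cite{JRV} made the Bass-Milnor Theorem constructive. Their recursive algorithm finds some $m$ and writes $\eta^m$ as a product of Bass units. They also found a virtual basis of $\U(\Z G)$, that is, a basis of a free abelian subgroup of finite index, made of Bass units. The exponent $m$ is made explicit in \cite{JRV} only for $p$-groups that are cyclic or elementary abelian, and no index is calculated there.

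Our first result replaces the recursion by a formula and controls the exponent. Let $\psi_n$ be the linear extension of $g\mapsto g^n$ to the group algebra. For a prime $p\mid N$, let $f_p$ be the multiplicative order of $p$ modulo the largest divisor of $N$ coprime to $p$. Set
$$E=\prod_{p\mid N}\left(1-\frac{\psi_p}{p}\right)\qquad\text{and}\qquad w(G)=|G|\prod_{p\mid N}\frac{p^{f_p}-1}{p}.$$
The operator $E$ is invertible on $\Q G$, as the series $\sum_{i\ge0}\psi_p^i/p^i$ converge.

\begin{theorem}\label{MainExponent}
Let $G$ be a finite abelian group, $w=w(G)$, and $\eta=\eta(e,a,k)$ a cyclotomic unit of $\Q G$. Write $E\left(e\cdot E^{-1}(a)\right)=\sum_{g\in G}\gamma_g\,g$.
\begin{enumerate}
\item Every $w\gamma_g$ is an integer and, whenever $k^m\equiv 1\bmod N$,
$$\eta^{wm}=\prod_{g\in G}\Bass{k}{m}{g}^{w\gamma_g}.$$
\item Already $\eta^w$ belongs to $B(G)$.
\item If $G$ is a $p$-group then $w=\varphi(|G|)$. If moreover $p\ge5$, then $w$ is the least positive integer for which \textup{(2)} holds for all cyclotomic units of $\Q G$.
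\end{enumerate}
\end{theorem}

For comparison, if $G$ is cyclic of order $p^n$ and $k$ is a primitive root modulo $p^n$, then the exponent in \cite[Proposition 4.2]{JRV} is $p^{2n-2}(p-1)$, while $w=p^{n-1}(p-1)$. We also give a formula for the coordinates of an arbitrary unit with respect to the Bass units (Proposition~\ref{Coordinates}), a step for which \cite{JRV} had no method. These coordinates determine the least power of the unit that lies in $B(G)$ modulo torsion (Corollary~\ref{LeastExponent}).

Our second result gives the index. Let $G$ be abelian, let $\Cc$ be its set of cyclic subgroups, $c=|\Cc|$, and let $t$ be the number of solutions of $g^2=1$ in $G$. Let $\Lambda_G$ be the subring of $\Z G$ fixed by the involution $*$ that extends $g\mapsto g^{-1}$. We denote by $O_n(k)$ the multiplicative order of $k$ modulo $n$. For $C\in\Cc$ let $T_C=\U(\Z/|C|\Z)/\{\pm1\}$. For a prime $\ell$ and $i\ge0$ let $T_{C,\ell,i}$ be the image in $T_C$ of the group $\{k:\ell^{i+1}\nmid O_{|C|}(k)\}$, and put
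\begin{equation}\label{Beta}
\beta_C=\prod_{\ell}\prod_{i\ge0}\ell^{\,[T_C:T_{C,\ell,i}]-1}.
\end{equation}
Almost all the factors are $1$. Finally, let $Y(G)$ be Hoechsmann's group of constructible units \cite{H1}. With $s_i(g)=1+g+\dots+g^{i-1}$, it is generated by $\pm G$ and the units
\begin{equation}\label{Hoechsmann}
s_l(g^i)\,s_i(g^j)-\frac{li-1}{n}\,s_n(g)\qquad (n=|g|,\ \gcd(ij,n)=1,\ li\equiv1\bmod n).
\end{equation}

\begin{theorem}\label{MainIndex}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item The index of the constructible units is
$$[\U(\Z G):Y(G)]=\frac{2^{t-1}\prod_{C\in\Cc}|C|}{t\,|G|^{c/2}}\;|\Pic(\Lambda_G)|.$$
If $G$ is cyclic, then $[\U(\Z G):Y(G)]=|\Pic(\Lambda_G)|$.
\item The index of the group generated by the trivial units and the Bass units is
$$[\U(\Z G):\pm G\,B(G)]=[\U(\Z G):Y(G)]\prod_{C\in\Cc}\frac{\beta_C}{|T_C|}.$$
\item Let $B=\{\Bass{k}{m_{k,C}}{a_C}:C\in\Cc,\ 1<k<\frac{|C|}{2},\ \gcd(k,|C|)=1\}$, with $C=\GEN{a_C}$, be one of the virtual bases of \cite[Theorem 3.1]{JRV}. Then $[\U(\Z G):\pm G\GEN{B}]$ is given by the formula in \textup{(2)} with $\prod_k m_{k,C}$ in place of $\beta_C$.
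\end{enumerate}
\end{theorem}

Part (1) is an analogue of Kummer's theorem on the index of the cyclotomic units \cite[Theorem 8.2]{Was}, with no restriction on the order of the group. For $p$-groups the index of $Y(G)$ was investigated by Hoechsmann and Ritter \cite{HR} and Hoechsmann \cite{H2}. The link between units and class groups in that setting goes back to Kervaire and Murthy \cite{KM}, and we claim no priority for (1) in the case of $p$-groups. Ferguson \cite{Fer} developed an inductive method for cyclic groups whose order has two prime divisors. Faccin, de Graaf and Plesken \cite{FGP} computed the index for the abelian groups of order at most $110$, in some cases under the generalized Riemann hypothesis. We know of no earlier formula for all abelian groups, or for all cyclic groups.

For non-abelian groups, Bass \cite{Bass} showed that the Bass units generate a subgroup of finite index in $K_1(\Z G)$. Virtual bases of the central units of $\Z G$ were constructed for certain strongly monomial groups by Jespers, Olteanu, del R\'{\i}o and Van Gelder \cite{JORV1,JORV2}; see \cite{BK} for large subgroups in other classes of monomial groups. Bakshi and Maheshwary \cite{BM} obtained an upper bound for the index of the basis in \cite{JORV1}. We prove the closed formula and the index formula for every finite group (Theorems~\ref{ClosedFormula} and \ref{GeneralIndex}). This yields a virtual basis of the central units of any finite group, together with its exact index in the group of symmetric central units (Theorem~\ref{CentralBasis}).

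All the proofs use the operator $S=\sum_{n\ge1}\psi_n/n$, which maps $m(g-g^k)$ to a logarithm of $\Bass{k}{m}{g}$. Once its Euler factors at the primes dividing $N$ are removed, it respects the simple components of $\Q G$, and this gives the closed formula. For abelian $G$, the determinant of $\sum\psi_n/n^s$ on the symmetric elements is the zeta function of $\Lambda_G$, so the index follows from the class number formula for orders of Jordan and Poonen \cite{JP}. The operator $1-\psi_p/p$ is familiar from the integral logarithm of Oliver and Taylor (see \cite{Oli}). Calculating an index of units by comparing lattices of logarithms with $L$-values is the method of Kummer and Sinnott \cite{Sin}.

\section{A closed formula}\label{SectionFormula}

In this section $G$ is an arbitrary finite group, $N$ is its exponent and $\Gamma=\U(\Z/N\Z)$. For $\chi\in\Irr(G)$ let $\rho_\chi$ be a representation affording $\chi$ and $e_\chi$ the corresponding primitive central idempotent of $\C G$. A central element is written $z=\sum_\chi z_\chi e_\chi$. Let $\O$ be the maximal order of the centre $\Cen(\Q G)$. The reduced norm
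$$\nr(u)=\sum_{\chi}\det(\rho_\chi(u))\,e_\chi$$
maps $\U(\Z G)$ into $\U(\O)$. It is the identity map if $G$ is abelian.

The operators $\psi_n$ satisfy $\psi_m\psi_n=\psi_{mn}$ and depend only on $n$ modulo $N$. In particular $\Gamma$ acts on $\R G$. Let $W$ be the real span of the elements $g-g^k$, with $g\in G$ and $k\in\Gamma$. It consists of the elements whose coefficients add up to $0$ on the generators of each cyclic subgroup, and it is stable under every $\psi_n$. For $s>1$ define operators on $\R G$ by
$$S_s=\sum_{n\ge1}\frac{\psi_n}{n^s}=\prod_p\left(1-\frac{\psi_p}{p^s}\right)^{-1},\qquad S'_s=\sum_{\gcd(n,N)=1}\frac{\psi_n}{n^s}=S_s\prod_{p\mid N}\left(1-\frac{\psi_p}{p^s}\right).$$
Both $\sum_{n=1}^N\psi_n$ and $\sum_{k\in\Gamma}\psi_k$ vanish on $W$. Hence on $W$ the two series converge and are continuous for $s>0$. Their values $S$ and $S'$ at $s=1$ satisfy
\begin{equation}\label{Euler}
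SE=S'\quad\text{on }W.
\end{equation}
We define a homomorphism from the additive group $W$ to the central units of $\C G$ by
$$\varepsilon(y)=\sum_\chi\exp\big(\chi(Sy)\big)\,e_\chi.$$

\begin{lemma}\label{BassExp}
Let $g\in G$ and let $k$ be a positive integer coprime to $|g|$. Then $\varepsilon(g-g^k)_\chi=\prod_\xi\eta_k(\xi)$, where $\xi$ runs through the eigenvalues of $\rho_\chi(g)$ with multiplicity. Moreover $\varepsilon(g-g^k)\in\U(\O)$, and if $k^m\equiv1\bmod|g|$ then
$$\nr(\Bass{k}{m}{g})=\varepsilon\big(m(g-g^k)\big).$$
\end{lemma}

\begin{proof}
If $\xi\ne1$ is a root of unity then $\sum_n\xi^n/n=-\log(1-\xi)$. Therefore
$$\exp\sum_{n\ge1}\frac{\xi^n-\xi^{kn}}{n}=\eta_k(\xi)$$
for every $|g|$-th root of unity $\xi$, the case $\xi=1$ being clear. Multiplying over the eigenvalues gives the first claim. These products are algebraic units and depend Galois equivariantly on $\chi$, which gives the second. The eigenvalues of $\rho_\chi(\Bass{k}{m}{g})$ are the numbers $\eta_k(\xi)^m$, which gives the third.
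\end{proof}

\begin{theorem}\label{ClosedFormula}
Let $G$ be a finite group, $e$ a central idempotent of $\Q G$, $a\in G$ and $k$ a positive integer coprime to $N$. Let $\gamma=E(e\cdot E^{-1}(a))=\sum_g\gamma_g\,g\in\Q G$. Then
\begin{equation}\label{ClosedEq}
\varepsilon(\gamma-\psi_k\gamma)=1-e+e\,\varepsilon(a-a^k).
\end{equation}
Consequently, if $v$ is an integer with $v\gamma\in\Z G$ and $k^m\equiv1\bmod N$, then
$$\nr\big(1-e+e\,\Bass{k}{m}{a}\big)^v=\prod_{g\in G}\nr(\Bass{k}{m}{g})^{v\gamma_g}.$$
\end{theorem}

\begin{proof}
Let $y=E^{-1}(a)$, $\chi\in\Irr(G)$ and $\delta=\chi(e)/\chi(1)\in\{0,1\}$. If $n$ is coprime to $N$ then $\chi\circ\psi_n$ is an irreducible character Galois conjugate to $\chi$. As $e$ has rational coefficients, it acts by the same scalar $\delta$ in both representations. Thus $\chi(\psi_n(ey))=\delta\,\chi(\psi_ny)$. Only such $\psi_n$ occur in $S'(1-\psi_k)$. Applying (\ref{Euler}) twice, we get
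$$\chi\big(S(1-\psi_k)\gamma\big)=\chi\big(S'(1-\psi_k)(ey)\big)=\delta\,\chi\big(S'(1-\psi_k)y\big)=\delta\,\chi\big(S(a-a^k)\big).$$
This proves (\ref{ClosedEq}). For the last statement, raise (\ref{ClosedEq}) to the power $vm$ and apply Lemma~\ref{BassExp} to the terms of $vm(\gamma-\psi_k\gamma)=\sum_g v\gamma_g\cdot m(g-g^k)$.
\end{proof}

If $G$ is abelian and $e$ is primitive, then (\ref{ClosedEq}) reads
\begin{equation}\label{EtaExp}
\eta(e,a,k)=\varepsilon(\gamma-\psi_k\gamma).
\end{equation}

We turn to arbitrary units. The \emph{real class} $[g]$ of $g$ is the union of the conjugacy classes of $g$ and $g^{-1}$. Let $D$ be the number of real classes, $X_\Z$ the free abelian group on them, and $X=\R\otimes X_\Z$. We write $y\mapsto\overline y$ for the linear map $\R G\to X$ with $\overline g=[g]$. The operators $\psi_n$ descend to $X$, and $S$ and $S'$ descend to
$$X_0=\overline W=\Big\{x\in X:\sum_{k\in\Gamma}\psi_kx=0\Big\}.$$

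Let $\Cc$ be a set of representatives of the conjugacy classes of cyclic subgroups of $G$, and $c=|\Cc|$. For $C\in\Cc$ fix a generator $a_C$ and let
$$T_C=\U(\Z/|C|\Z)/\{k:[a_C^k]=[a_C]\}.$$
For abelian groups this is the notation of the introduction. Let $\Kc_C$ be a set of positive integers representing the non-identity elements of $T_C$. Each real class is $[a_C^k]$ for a unique $C\in\Cc$ and a unique $k\in T_C$. Hence, if $I(T)$ denotes the augmentation ideal of $\Z T$, we may identify
$$X_\Z=\bigoplus_{C\in\Cc}\Z T_C\qquad\text{and}\qquad M:=X_\Z\cap X_0=\bigoplus_{C\in\Cc}I(T_C).$$
The elements $[a_C]-[a_C^k]$, with $C\in\Cc$ and $k\in\Kc_C$, form a basis of $M$ over $\Z$ and of $X_0$ over $\R$. There are $D-c$ of them.

Let $\Irr^+$ be a set of representatives of $\Irr(G)$ modulo complex conjugation. The functions $\operatorname{Re}\chi$, with $\chi\in\Irr^+$, form a basis of the real valued class functions invariant under inversion. We use them as coordinates to identify $X$ with $\R^D$. For each of the $c$ Galois orbits $\Omega$ in $\Irr(G)$ put
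$$\tau_\Omega=\sum_{\chi\in\Omega\cap\Irr^+}\operatorname{Re}\chi.$$
The characters $\chi\circ\psi_k$ run through the orbit of $\chi$, so $X_0$ is the kernel of $\tau=(\tau_\Omega)_\Omega:X\to\R^c$. For $z\in\U(\O)$ let $\lambda(z)\in X$ be the element with coordinates $\log|z_\chi|$. By the Dirichlet Unit Theorem, the kernel of $\lambda$ is the torsion subgroup of $\U(\O)$ and its image is a full lattice in $X_0$.

\begin{proposition}\label{Coordinates}
The operator $S$ is invertible on $X_0$. The homomorphism $\x=S^{-1}\lambda:\U(\O)\to X_0$ is given by
\begin{equation}\label{CoordEq}
\x(z)=\frac1{\varphi(N)}\sum_{\theta\ne1}\frac{1}{L(1,\theta)}\sum_{k\in\Gamma}\theta(k)^{-1}E\psi_k\lambda(z),
\end{equation}
where $\theta$ runs through the non-trivial Dirichlet characters modulo $N$. Its kernel is the torsion subgroup, and its image contains $M$ with finite index. If $y\in W$ and $\varepsilon(y)\in\U(\O)$ then $\x(\varepsilon(y))=\overline y$. In particular,
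\begin{equation}\label{CoordBass}
\x\big(\nr(\Bass{k}{m}{g})\big)=m\big([g]-[g^k]\big).
\end{equation}
\end{proposition}

\begin{proof}
The space $\C\otimes X_0$ is the direct sum of its eigenspaces for the non-trivial characters $\theta$ of $\Gamma$. On the $\theta$-eigenspace $S'$ is the scalar $L(1,\theta)$, which is not zero by Dirichlet's theorem. By (\ref{Euler}), $S$ has inverse $E{S'}^{-1}$, and this gives (\ref{CoordEq}). Since $\log|\varepsilon(y)_\chi|=\operatorname{Re}\chi(Sy)$, we have $\lambda(\varepsilon(y))=S\overline y$. Now Lemma~\ref{BassExp} gives (\ref{CoordBass}) and shows that the image of $\x$ contains $M$. Both are full lattices in $X_0$, so the index is finite.
\end{proof}

Thus $\x(z)$ is a rational combination of real classes. Given integers $m_{k,C}>0$ with $k^{m_{k,C}}\equiv1\bmod|C|$, there are integers $v>0$ and $n_{k,C}$ such that $v\x(z)=\sum n_{k,C}m_{k,C}([a_C]-[a_C^k])$. Then, up to a torsion unit,
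$$z^v=\prod_{C\in\Cc}\prod_{k\in\Kc_C}\nr\big(\Bass{k}{m_{k,C}}{a_C}\big)^{n_{k,C}}.$$
To find these integers one can try $v=1,2,\dots$, obtain the candidates for $n_{k,C}$ by rounding from (\ref{CoordEq}), and test the equality exactly. Such a relation can also be found with Ge's general algorithm for multiplicative relations, which is used in \cite{FGP}.

\section{The exponent}

In this section we decide which elements of $M$ come from products of Bass units, and we prove Theorem~\ref{MainExponent}. Let $\Bc$ be the additive subgroup of $W$ generated by the elements $O_{|g|}(k)(g-g^k)$. By Lemma~\ref{BassExp},
\begin{equation}\label{BassLattice}
\nr(B(G))=\varepsilon(\Bc).
\end{equation}

Let $T$ be a quotient of $\U(\Z/n\Z)$ and write $\sigma_k$ for the image of $k$ in $T$. Let $J(T)$ be the ideal of $\Z T$ generated by the elements $O_n(k)(1-\sigma_k)$. For a prime $\ell$ and $i\ge0$ let $T_{\ell,i}=\{\sigma_k:\ell^{i+1}\nmid O_n(k)\}$. This is a subgroup of $T$ whose index is a power of $\ell$.

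\begin{lemma}\label{Congruences}
An element of $I(T)$ belongs to $J(T)$ if and only if, for every prime $\ell$ and every $i\ge0$, the sum of its coefficients over each coset of $T_{\ell,i}$ is divisible by $\ell^{i+1}$. Moreover,
$$[I(T):J(T)]=\prod_\ell\prod_{i\ge0}\ell^{\,[T:T_{\ell,i}]-1}.$$
\end{lemma}

\begin{proof}
As $\varphi(n)I(T)\subseteq J(T)\subseteq I(T)$, we may fix $\ell$ and extend scalars to the localization $R=\Z_{(\ell)}$. Let $I_i$ be the kernel of $RT\to R[T/T_{\ell,i}]$. This ideal is generated by the elements $1-\sigma$ with $\sigma\in T_{\ell,i}$, so $RJ(T)=\sum_{i\ge0}\ell^iI_i$. The $I_i$ form an increasing chain of direct summands of the $R$-module $RT$, which ends in $RI(T)$. Choose free modules $P_j$ with $I_i=P_0\oplus\dots\oplus P_i$ for every $i$. Then
$$RJ(T)=\bigoplus_{j\ge0}\ell^jP_j\qquad\text{and}\qquad R[T/T_{\ell,i}]\cong R\oplus\bigoplus_{j>i}P_j.$$
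Hence an element of $RI(T)$ lies in $RJ(T)$ exactly when, for every $i$, its image in $R[T/T_{\ell,i}]$ is divisible by $\ell^{i+1}$. The exponent of $\ell$ in the index is
$$\sum_j j\operatorname{rank}P_j=\sum_{i\ge0}\sum_{j>i}\operatorname{rank}P_j=\sum_{i\ge0}\big([T:T_{\ell,i}]-1\big).\qedhere$$
\end{proof}

By (\ref{CoordBass}), $\x(\nr(B(G)))=\bigoplus_CJ(T_C)$. As the kernel of $\x$ is the torsion subgroup, we obtain the exact exponent of each unit.

\begin{corollary}\label{LeastExponent}
Let $z\in\U(\O)$ and write $\x(z)=\sum_{C\in\Cc}x_C$ with $x_C\in\Q T_C$. Let $m_0$ be the least common denominator of the coefficients of the $x_C$ and of the numbers $s/\ell^{i+1}$, where $s$ is the sum of the coefficients of some $x_C$ over a coset of $(T_C)_{\ell,i}$. Then $z^m$ is the product of a torsion unit and an element of $\nr(B(G))$ if and only if $m_0\mid m$.
\end{corollary}

\begin{lemma}\label{Invariant}
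If $y\in W\cap\Z G$ is fixed by a subgroup $\Theta$ of $\Gamma$, then $[\Gamma:\Theta]\,y\in\Bc$.
\end{lemma}

\begin{proof}
We may assume that $y$ is supported on the generators of one cyclic subgroup $\GEN g$, of order $n$. Identify $g^k$ with $k\in T=\U(\Z/n\Z)$, so that $y\in I(T)$ and $J(T)\subseteq\Bc$. Let $\Theta'$ be the image of $\Theta$ in $T$. Since $[T:\Theta']$ divides $[\Gamma:\Theta]$, it suffices to check the congruences of Lemma~\ref{Congruences} for $[T:\Theta']y$.

Let $\Delta=T_{\ell,i}$. If $\Delta\Theta'=T$, then the sums of the coefficients of $y$ over the cosets of $\Delta$ are all equal, and so they are $0$. Otherwise $\ell$ divides $[T:\Delta\Theta']$. In this case $T$ has an element of order $\ell^{i+1}$, so $\ell^i$ divides $|\Delta|$. Each coset sum of $y$ is a multiple of $|\Delta\cap\Theta'|$, and
$$[T:\Theta']\,|\Delta\cap\Theta'|=|\Delta|\,[T:\Delta\Theta']$$
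is divisible by $\ell^{i+1}$.
\end{proof}

For a subgroup $K$ of $G$ put $\widetilde K=\sum_{h\in K}h$ and $\widehat K=\widetilde K/|K|$. If $G$ is abelian and $b\in G$, let $o(b,K)$ be the order of $bK$ in $G/K$.

\begin{lemma}\label{Denominators}
Let $G$ be abelian, $e$ a primitive idempotent of $\Q G$, $a\in G$ and $\gamma=E(e\cdot E^{-1}(a))$. Then $w(G)\gamma$ is an integral linear combination of elements $\varphi(o(b,K))\,\widetilde Kb$, with $K\le G$ and $b\in G$.
\end{lemma}

\begin{proof}
There is a subgroup $H$ with $G/H$ cyclic such that $e=\widehat H\prod_{L}(1-\widehat L)$, where $L/H$ runs through the subgroups of prime order of $G/H$. So $e$ is an integral combination of idempotents $\widehat K$. As $G$ is abelian, $\psi_q$ is a ring endomorphism, and $\psi_q(\widehat K)=\widehat{K^q}$ with $K^q=\{h^q:h\in K\}$. Hence
$$E\big(\widehat K\cdot E^{-1}(a)\big)=\sum_{q\mid N}\frac{\mu(q)}{q}\,\widehat{K^q}\cdot E^{-1}(a^q),$$
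where $\mu$ is the M\"obius function. If $q\mid N$ is squarefree then $q$ divides $[G:G^q]$, so $q\,|\GEN{K^q,a^q}|$ divides $|G|$. It is therefore enough to prove that, for all $K\le G$ and $b\in G$, the element
$$y=|\GEN{K,b}|\prod_{p\mid N}\frac{p^{f_p}-1}{p}\cdot\widehat K\cdot E^{-1}(b)$$
has the required form. Write $o(b,K)=\prod_{p\mid N}p^{j_p}$. Then
$$y=\widetilde K\cdot\Big(\prod_{p\mid N}Q_p\Big)(b),\qquad\text{where}\quad Q_p=p^{j_p-1}(p^{f_p}-1)\sum_{i\ge0}\frac{\psi_p^i}{p^i}.$$
The product $\widetilde Kx$ depends only on the image of $x$ modulo $K$, so we may calculate $Q_p$ on the group algebra of $\GEN{K,b}/K$. There $\psi_p^{j+f}=\psi_p^j$, with $j=j_p$ and $f=f_p$. Summing the geometric series we find
$$Q_p=\sum_{i=0}^{j-1}(p^f-1)p^{j-1-i}\,\psi_p^i+\sum_{i=0}^{f-1}p^{f-1-i}\,\psi_p^{j+i}.$$
In this expression the coefficient of $\psi_p^i$ is an integer divisible by $\varphi(p^{\max(j-i,0)})$. If $n=\prod_pp^{i_p}$ then $o(b^n,K)=\prod_pp^{\max(j_p-i_p,0)}$. Expanding $\prod_pQ_p$, we obtain $y=\sum_n\alpha_n\widetilde Kb^n$ with integers $\alpha_n$ divisible by $\varphi(o(b^n,K))$.
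\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainExponent}]
(1) follows from Lemma~\ref{Denominators} and Theorem~\ref{ClosedFormula}.

(2) The element $(1-\psi_k)(\widetilde Kb)=\widetilde K(b-b^k)$ lies in $W\cap\Z G$. It is fixed by the subgroup $\{l\in\Gamma:l\equiv1\bmod o(b,K)\}$, which has index $\varphi(o(b,K))$. Lemmas~\ref{Invariant} and \ref{Denominators} give $w(\gamma-\psi_k\gamma)\in\Bc$. By (\ref{EtaExp}) and (\ref{BassLattice}), $\eta^w\in B(G)$.

(3) For a $p$-group $f_p=1$, so $w=\varphi(|G|)$. Let $p\ge5$ and $G\ne1$. Choose a subgroup $H$ of index $p$, an element $a\notin H$ and a primitive root $k$ modulo $p$. Let $e=\widehat H-\widehat G$ and $\eta=\eta(e,a,k)$, and suppose that $\eta^m\in B(G)$.

Let $\chi$ be a linear character with kernel $H$ and $\xi=\chi(a)$. On $\Z G$, the character $\chi$ is congruent to the augmentation modulo $1-\xi$. As $\eta^m$ has augmentation $1$ and $\eta_k(\xi)\equiv k\bmod(1-\xi)$, we get $k^m\equiv1\bmod p$. So $p-1$ divides $m$.

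Since $a^p\in H$, we have $e\,\psi_p^i(a-a^k)=0$ for $i\ge1$. Also, $\psi_k$ is a ring automorphism fixing $e$. Hence
$$\gamma-\psi_k\gamma=E\big(e\cdot E^{-1}(a-a^k)\big)=\widehat H(a-a^k)-\tfrac1p\,\psi_p\big(\widehat H(a-a^k)\big).$$
The last term is supported in $H$, and the cosets $aH$, $a^{-1}H$ and $a^kH$ are distinct. By (\ref{EtaExp}) and Proposition~\ref{Coordinates}, the coefficient of $[a]$ in $\x(\eta)$ is $1/|H|$. As $m\x(\eta)\in M$, also $|H|$ divides $m$. Thus $\varphi(|G|)=(p-1)|H|$ divides $m$.
\end{proof}

We do not claim that $w(G)$ is the least exponent for the remaining groups. For a given unit, the least exponent modulo torsion is obtained by applying Corollary~\ref{LeastExponent} to $\x(\eta)=\overline{\gamma-\psi_k\gamma}$. This needs only rational arithmetic.

\section{The index of the Bass units}\label{SectionIndex}

In this section we compare $M$ with the lattice of all units. We do this for an arbitrary finite group $G$, and then specialize to obtain Theorem~\ref{MainIndex}.

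Let $F$ be the subalgebra of $\Cen(\Q G)$ fixed by $*$. It is a product of $c$ totally real fields, one field $\Q(\chi)\cap\R$ for each Galois orbit. Its $D$ homomorphisms to $\R$ are the maps $z\mapsto z_\chi$ with $\chi\in\Irr^+$. Let $\Lambda_G=F\cap\Z G$. If $z\in\O$, then the coefficient of $g$ in $|G|z$ is the rational algebraic integer $\sum_\chi z_\chi\chi(1)\chi(g^{-1})$. Hence
\begin{equation}\label{Conductor}
|G|\O\subseteq\Z G,
\end{equation}
and $\Lambda_G$ is an order of $F$ which is maximal at the primes not dividing $N$.

We give $X=\R^D$ and $\R^c$ the Lebesgue measure, and $X_0$ the measure compatible with the exact sequence
\begin{equation}\label{Exact}
0\longrightarrow X_0\longrightarrow X\stackrel{\tau}{\longrightarrow}\R^c\longrightarrow0.
\end{equation}
For an order $\Lambda$ of $F$, the regulator $R(\Lambda)$ is the covolume of $\lambda(\U(\Lambda))$ in $X_0$. Let $\omega(\Lambda)$ be the number of torsion units of $\Lambda$, and let $\zeta_\Lambda(s)=\prod_{\mathfrak m}(1-|\Lambda/\mathfrak m|^{-s})^{-1}$, the product being over the maximal ideals. For such an order, the class number formula \cite[Theorem 1.1]{JP} states that
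\begin{equation}\label{ClassNumber}
\lim_{s\to1}(s-1)^c\zeta_\Lambda(s)=\frac{2^D\,|\Pic(\Lambda)|\,R(\Lambda)}{\omega(\Lambda)\,|\disc\Lambda|^{1/2}}.
\end{equation}

If $A$ and $A'$ are full lattices in $X_0$, we write $(A:A')$ for the covolume of $A'$ divided by that of $A$. This is the usual index when $A'\subseteq A$. From the character table we take the two determinants
$$\delta_\R=\big|\det(\operatorname{Re}\chi(g))_{\chi\in\Irr^+,\,[g]}\big|\qquad\text{and}\qquad\delta_\Q=\big|\det(\tau_\Omega(a_C))_{\Omega,\,C\in\Cc}\big|,$$
and we put
$$\kappa(\Lambda)=\prod_{p\mid N}\frac{\prod_{\mathfrak m\ni p}\left(1-|\Lambda/\mathfrak m|^{-1}\right)}{\det\left(1-\psi_p/p\mid X\right)}.$$
The periodic points of $\psi_p$ on the set of real classes are the classes of elements of order coprime to $p$. So the denominator is $\prod(1-p^{-l})$, where $l$ runs through the lengths of the cycles of $\psi_p$ on these classes.

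\begin{theorem}\label{GeneralIndex}
Let $G$ be a finite group and $\Lambda$ an order of $F$ containing $\Lambda_G$. Then
$$\big(\x(\U(\Lambda)):M\big)=\frac{2^D\,\kappa(\Lambda)\,\delta_\R\,|\Pic(\Lambda)|}{\omega(\Lambda)\,\delta_\Q\,|\disc\Lambda|^{1/2}}\prod_{C\in\Cc}\frac{|C|}{\varphi(|C|)}.$$
Moreover $[M:\x(\nr(B(G)))]=\prod_{C\in\Cc}\beta_C$, with $\beta_C$ defined by \textup{(\ref{Beta})}.
\end{theorem}

\begin{proof}
We calculate $\lim_{s\to1^+}(s-1)^c\det(S_s\mid X)$ in two ways.

Let $p\nmid N$. Then $p$ is unramified in $F$ and $\Lambda$ is maximal at $p$. The operator $\psi_p$ permutes the coordinates $\operatorname{Re}\chi$ of $X$ in the same way as the Frobenius automorphism at $p$ of the $N$-th cyclotomic field permutes the homomorphisms $z\mapsto z_\chi$ of $F$. The cycles of this permutation correspond to the maximal ideals of $\Lambda$ containing $p$, and their lengths are the residue degrees. Thus
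$$\det(1-p^{-s}\psi_p\mid X)=\prod_{\mathfrak m\ni p}\left(1-|\Lambda/\mathfrak m|^{-s}\right).$$
From the Euler product of $S_s$ we conclude that $\det(S_s\mid X)/\zeta_\Lambda(s)$ tends to $\kappa(\Lambda)$. So the limit is $\kappa(\Lambda)$ times the right side of (\ref{ClassNumber}).

On the other hand, the images of the $[a_C]$ form a basis of $X/X_0$. If $n$ is coprime to $|C|$ then $\psi_n$ fixes the basis element belonging to $C$. Otherwise it maps this element to the one belonging to a subgroup of smaller order. Hence $S_s$ is triangular on $X/X_0$, with diagonal entries $\sum_{\gcd(n,|C|)=1}n^{-s}$. These have residue $\varphi(|C|)/|C|$ at $s=1$. On $X_0$ the operator $S_s$ tends to $S$. Therefore
\begin{equation}\label{Determinant}
\det(S\mid X_0)\prod_{C\in\Cc}\frac{\varphi(|C|)}{|C|}=\kappa(\Lambda)\,\frac{2^D\,|\Pic(\Lambda)|\,R(\Lambda)}{\omega(\Lambda)\,|\disc\Lambda|^{1/2}}.
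\end{equation}

The lattices $X_\Z$ and $\tau(X_\Z)$ have covolumes $\delta_\R$ and $\delta_\Q$. By (\ref{Exact}), $M=X_\Z\cap X_0$ has covolume $\delta_\R/\delta_\Q$. The covolume of $\x(\U(\Lambda))$ is $R(\Lambda)/\det(S\mid X_0)$. Dividing and using (\ref{Determinant}) we obtain the first formula. The second one follows from Lemma~\ref{Congruences}.
\end{proof}

If $\Lambda$ is the maximal order, then $|\Pic(\Lambda)|$ is the product of the class numbers of the fields in $F$. We shall use the other extreme, $\Lambda=\Lambda_G$. This order has as a basis the sums of the elements in each real class, and the $\chi$-component of the sum of $[g]$ is $|[g]|\operatorname{Re}\chi(g)/\chi(1)$. Hence
$$|\disc\Lambda_G|^{1/2}=\delta_\R\,\frac{\prod_{[g]}|[g]|}{\prod_{\chi\in\Irr^+}\chi(1)}.$$
The central torsion units of $\Z G$ are the elements of $\pm\Cen(G)$, by the theorem of Berman and Higman (see \cite{Seh}). So $\omega(\Lambda_G)=2t$, where $t$ now denotes the number of solutions of $g^2=1$ in $\Cen(G)$. Theorem~\ref{GeneralIndex} becomes
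\begin{equation}\label{IndexLambda}
\big(\x(\U(\Lambda_G)):M\big)=\frac{2^{D-1}\,\kappa(\Lambda_G)\,|\Pic(\Lambda_G)|}{t\,\delta_\Q}\cdot\frac{\prod_{\chi\in\Irr^+}\chi(1)}{\prod_{[g]}|[g]|}\cdot\prod_{C\in\Cc}\frac{|C|}{\varphi(|C|)}.
\end{equation}

The last statement of the next lemma is well known.

\begin{lemma}\label{AbelianFactors}
If $G$ is abelian then $\kappa(\Lambda_G)=1$, $\delta_\Q=2^{t-c}|G|^{c/2}$ and $\U(\Z G)=G\,\U(\Lambda_G)$.
\end{lemma}

\begin{proof}
Let $p$ be a prime. As $\Z G$ is integral over $\Lambda_G$, each ring homomorphism $\Lambda_G\to\overline{\F}_p$ extends to $\Z G$, and so it comes from a group homomorphism $\alpha:G\to\U(\overline{\F}_p)$. Clearly $\alpha$ and $\alpha^{-1}$ agree on $\Lambda_G$. Conversely, if $\alpha$ and $\alpha'$ agree on $\Lambda_G$ then $\alpha+\alpha^{-1}=\alpha'+\alpha'^{-1}$, and the linear independence of characters gives $\alpha'=\alpha^{\pm1}$. (For $p=2$, observe that $\alpha+\alpha^{-1}=0$ only if $\alpha$ is trivial.) The group of all the $\alpha$ is isomorphic to the subgroup $G_{p'}$ of elements of order coprime to $p$. Hence the homomorphisms $\Lambda_G\to\overline{\F}_p$ correspond bijectively to the real classes in $G_{p'}$, and the Frobenius map corresponds to $\psi_p$. The Frobenius orbits of length $l$ are in bijection with the maximal ideals of index $p^l$. Thus every factor of $\kappa(\Lambda_G)$ is $1$.

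For a Galois orbit $\Omega$ let $\chi_\Omega=\sum_{\chi\in\Omega}\chi$. This character is rational valued, and the orthogonality relations give
$$\sum_{C\in\Cc}\varphi(|C|)\,\chi_\Omega(a_C)\,\chi_{\Omega'}(a_C)=\begin{cases}|G|\,|\Omega|,&\text{if }\Omega=\Omega';\\0,&\text{otherwise}.\end{cases}$$
Since $G$ is isomorphic to its character group, $\prod_\Omega|\Omega|=\prod_C\varphi(|C|)$. Taking determinants we get $\det(\chi_\Omega(a_C))^2=|G|^c$. Now $\tau_\Omega=\chi_\Omega$ for the $t$ orbits of real characters, and $\tau_\Omega=\chi_\Omega/2$ for the other $c-t$ orbits. This gives $\delta_\Q$.

Let $u\in\U(\Z G)$. Then $u/u^*$ is in the kernel of $\lambda$ and has augmentation $1$, so $u=hu^*$ for some $h\in G$. The involution $g\mapsto hg^{-1}$ of the set $G$ preserves the coefficients of $u$, and their sum is odd. Hence it has a fixed point $g$. Then $h=g^2$ and $g^{-1}u\in\U(\Lambda_G)$.
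\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainIndex}]
Here $\chi(1)=1$ for all $\chi$, $\prod_{[g]}|[g]|=2^{D-t}$ and $\prod_C\varphi(|C|)=2^{c-t}\prod_C|T_C|$. By (\ref{IndexLambda}) and Lemma~\ref{AbelianFactors},
\begin{equation}\label{IndexAbelian}
\big(\x(\U(\Z G)):M\big)=\frac{2^{t-1}\,|\Pic(\Lambda_G)|}{t\,|G|^{c/2}}\prod_{C\in\Cc}\frac{|C|}{|T_C|}.
\end{equation}
The kernel of $\x$ on $\U(\Z G)$ is $\pm G$. So, if $\pm G\le V\le\U(\Z G)$ and $\x(V)$ is a subgroup of finite index in $M$, then $[\U(\Z G):V]$ is the product of (\ref{IndexAbelian}) and $[M:\x(V)]$.

(1) A linear character $\chi$ with $\chi(g)=\xi$ maps the unit (\ref{Hoechsmann}) to $\eta_i(\xi^j)/\eta_i(\xi)$. By Lemma~\ref{BassExp}, this unit is $\varepsilon\big(-(1-\psi_i)(1-\psi_j)g\big)$. Hence $\x(Y(G))=\bigoplus_CI(T_C)^2$. As $I(T_C)/I(T_C)^2\cong T_C$, this lattice has index $\prod_C|T_C|$ in $M$, and the formula follows. If $G$ is cyclic of order $n$, then $t\in\{1,2\}$, so $2^{t-1}=t$, and $\prod_C|C|=\prod_{d\mid n}d=n^{c/2}$.

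(2) By Theorem~\ref{GeneralIndex}, $[M:\x(B(G))]=\prod_C\beta_C$.

(3) By (\ref{CoordBass}), $\x(\GEN B)$ is spanned by the multiples $m_{k,C}([a_C]-[a_C^k])$ of the elements of a basis of $M$. Its index in $M$ is $\prod_{C,k}m_{k,C}$.
\end{proof}

\begin{corollary}
Let $G$ be a finite cyclic group. Every unit of $\Z G$ is constructible if and only if every invertible ideal of $\Lambda_G$ is principal.
\end{corollary}

Theorem~\ref{MainIndex} can be combined with the computations of \cite{FGP} in both directions. For the cyclic groups of orders $40$, $48$, $60$, $63$, $65$ and $74$ it shows that $\Pic(\Lambda_G)$ has order $2$, $2$, $2$, $3$, $2$ and $3$, respectively. For the cyclic groups of orders $5$, $7$, $8$ and $11$ all units are constructible, and the index of $\pm G\,B(G)$ is $2$, $3$, $1$ and $125$, respectively.

\section{A basis of central units}

In this section $G$ is again an arbitrary finite group, and we keep the notation of Sections~\ref{SectionFormula} and \ref{SectionIndex}. We show that, for a suitable value of the second parameter, the reduced norms of the Bass units lie in $\Z G$.

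\begin{theorem}\label{CentralBasis}
Let $G$ be a non-trivial finite group of exponent $N$ and let $v=Nw(G)$. Then
$$\left\{\nr(\Bass{k}{v}{a_C}):C\in\Cc,\ k\in\Kc_C\right\}$$
is a basis of a free abelian subgroup $A$ of finite index in $\Cen(\U(\Z G))$. The group $A$ is contained in $\U(\Lambda_G)$, and
$$[\U(\Lambda_G):A]=\frac{2^D\,v^{D-c}\,\kappa(\Lambda_G)\,|\Pic(\Lambda_G)|}{\delta_\Q}\cdot\frac{\prod_{\chi\in\Irr^+}\chi(1)}{\prod_{[g]}|[g]|}\cdot\prod_{C\in\Cc}\frac{|C|}{\varphi(|C|)}.$$
The index of $\Cen(G)\,\U(\Lambda_G)$ in $\Cen(\U(\Z G))$ divides $t$.
\end{theorem}

\begin{proof}
Since $\varphi(N)$ divides $v$, the Bass units in the statement are defined. We first show that $z^v\in\Lambda_G$ for every $z\in\U(\O)$. Each $z_\chi$ is a unit of $\Z[\xi]$, where $\xi$ is a primitive $N$-th root of unity. Let $p\mid N$, and let $p^i$ and $p^j$ be the largest powers of $p$ dividing $|G|$ and $N$, respectively. As $\xi^{p^{j+f_p}}=\xi^{p^j}$, we have $z_\chi^{p^{j+f_p}}\equiv z_\chi^{p^j}\bmod p$. Cancelling $z_\chi^{p^j}$ and raising to the power $p^{i-1}$ gives
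$$z_\chi^{p^{i+j-1}(p^{f_p}-1)}\equiv1\bmod p^i.$$
The exponent divides $v$. Thus $z^v\in1+|G|\O\subseteq\Z G$, by (\ref{Conductor}). Furthermore, $z_\chi/\overline{z_\chi}$ is a root of unity in $\Q(\xi)$ and $v$ is an even integer divisible by $N$. So $z^v$ is fixed by $*$, as claimed.

By Lemma~\ref{BassExp}, $\nr(\Bass{k}{v}{a_C})=\varepsilon(a_C-a_C^k)^v$, and this element is therefore in $\U(\Lambda_G)$. By (\ref{CoordBass}), $\x$ maps these units to a basis of $vM$. Hence they are multiplicatively independent and
$$[\U(\Lambda_G):A]=2t\,v^{D-c}\,\big(\x(\U(\Lambda_G)):M\big).$$
The formula now follows from (\ref{IndexLambda}).

Finally, if $u$ is a central unit of $\Z G$, then $u/u^*$ is a central torsion unit of augmentation $1$, so it lies in $\Cen(G)$. The induced homomorphism $\Cen(\U(\Z G))\to\Cen(G)/\Cen(G)^2$ has kernel $\Cen(G)\,\U(\Lambda_G)$, and its target has order $t$.
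\end{proof}

The finiteness of the index of $A$ can also be deduced from the result of Bass on $K_1(\Z G)$; the point of Theorem~\ref{CentralBasis} is the value of the index. The bases in \cite{JORV1,JORV2} consist of products of Bass units or of generalized Bass units, and they require hypotheses on $G$. The basis above requires none, but it consists of reduced norms, and for non-abelian $G$ we do not assert that it lies in $B(G)$.

\end{document}
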